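\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\cs}{\mathbin{\#}}

\title{On Connected Sums of Links of Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The link of a normal surface singularity is never a nontrivial connected
sum, whereas many links in higher dimensions are. We settle the question
whether a connected sum of links is always a link. The answer is negative
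in every dimension $n\geq 3$, and it stays negative if arbitrary further
summands are allowed. For links with finite fundamental groups, however,
a single extra summand, a sphere bundle over $S^2$, always turns the sum
into a link. For hypersurface singularities of corank at most $n-2$ no
extra summand is needed.
\end{abstract}

\section{Introduction}

A small sphere around a normal isolated singularity of dimension $n$ cuts
out a closed oriented manifold of dimension $2n-1$, its link. For surfaces,
the manifolds arising in this way were described by Neumann \cite{Neu},
who showed in particular that they are irreducible. In higher dimensions
the situation is different. Brieskorn \cite{Bri} realized every homotopy
sphere bounding a parallelizable manifold as a link, and these spheres
form a group under connected sum.

Which manifolds are links for $n\geq3$ is the leading problem of Koll\'ar's
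survey \cite[Problem 1 and no.~63]{Kol}. Few restrictions are known. A link
is a contact manifold, and certain of its cup products vanish
(see \cite{DH}, \cite{PP}). Its fundamental group can be any finitely
presented group, by a theorem of Kapovich and Koll\'ar \cite{KK}. None of
these results prevents a connected sum of links from being a link. To our
knowledge, it has remained open whether the class of links is closed under
this operation, or at least becomes so after adding suitable summands.

In this article we answer both questions. Let $H$ be the link of a cone
over an abelian variety. We prove that $H\cs H$ is not a link, and that
neither is $H\cs H\cs N$ for any manifold $N$ (Theorem \ref{thm:no}).
The proof combines the Castelnuovo--de Franchis argument with the
negativity of the exceptional divisor. Its nearest relative is the
cohomological obstruction of Johnson and Rees \cite{JR} to free products as
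fundamental groups of projective manifolds. In view of \cite{KK}, however,
the obstruction found here cannot be read off from the fundamental group.

The example depends on the fact that every curve through the vertex of the
cone meets $H$ in a loop of infinite order. Suppose instead that each of
finitely many singularities contains a curve whose loop has finite order.
This is automatic if their links $L_1,\dots,L_m$ have finite fundamental
groups. We show that $L_1\cs\cdots\cs L_m\cs B$ is then a link, where $B$
is either of the two linear $S^{2n-3}$-bundles over $S^2$
(Theorem \ref{thm:yes}). For this we place all the singularities on one
rational curve and contract it. A configuration of this kind occurs in the
Tjurina modification of determinantal threefolds studied by
Fr\"uhbis-Kr\"uger and Zach \cite{FZ}. They compute the homology of the
Milnor fibre by cutting out balls around the singular points on the curve,
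and we use the same decomposition. Finally, for hypersurface singularities
of corank at most $n-2$ we realize $L_1\cs\cdots\cs L_m$ itself by a
hypersurface (Theorem \ref{thm:hyp}).

Section 2 collects the facts on links, resolutions and Milnor lattices
which are used later. Section 3 contains the two constructions. The main
results are proved in Section 4, and the last section applies them to
examples.

\section{Basic facts on links and Milnor lattices}

Throughout, $n\geq3$. A \emph{link} is the link $L(X)$ of a normal isolated
singularity $(X,x)$ of dimension $n$. Summands of connected sums are closed,
connected and oriented. A finite connected covering of a link is again a
link, because finite coverings of $X\setminus\{x\}$ extend to normal germs
\cite{GR}.

Links can be computed from quite general distance functions.

\begin{lemma}[cf.\ \cite{Mil}, \cite{Dur2}]\label{lem:rug}
Let $C$ be a compact analytic subset of a complex space $Y$ with
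$Y\setminus C$ smooth. Let $r_1,r_2\geq0$ be continuous subanalytic
functions on a compact neighbourhood of $C$ which vanish exactly on $C$ and
are of class $C^2$ outside $C$. Then their small positive level sets are
diffeomorphic manifolds.
\end{lemma}

Indeed, by the curve selection lemma $dr_1$ and $dr_2$ are nonzero and never
negative multiples of each other at points of $Y\setminus C$ close to $C$.
So there is a vector field along which both functions increase, and its
flow identifies the level sets.

Next choose a resolution of $(X,x)$ by blowing up centres over $x$, with
simple normal crossing exceptional divisor $E=\bigcup E_i$. Then $E$ is
connected, and there is a divisor $A=\sum h_iE_i$ with all $h_i>0$ such that
$-A$ is ample on $E$. Let $\tilde X$ be the preimage of a closed Milnor
ball. It has boundary $L=L(X)$ and retracts onto $E$. We use the following
facts, see \cite[Chapters 5 and 6]{PS}.
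\begin{itemize}
\item The map $H^k(\tilde X,L;\R)\to H^k(\tilde X;\R)$ is a morphism of mixed
Hodge structures. It is injective for $k\leq n$.
\item The kernel of $H^k(\tilde X;\R)\to\bigoplus H^k(E_i;\R)$ is the part of
weight less than $k$.
\item The group $H^2(\tilde X,L;\Z)$ is free on the $E_i$, and
$H^1(\tilde X;\Z)=H^1(L;\Z)$.
\end{itemize}

\begin{lemma}\label{lem:support}
Let $D=\sum c_iE_i$ with $c_i\in\R$, and let $u\in H^1(\tilde X;\R)$. If
$D\cup u$ restricts to zero on every $E_i$, then $c_i\,u|_{E_i}=0$ for
all $i$.
\end{lemma}

\begin{proof}
The class $D\cup u$ is the image of $(c_i\,u|_{E_i})_i$ under
\[
\bigoplus H^1(E_i)(-1)\longrightarrow H^3(\tilde X,L)=H_{2n-3}(E)
\longrightarrow H^3(\tilde X).
\]
The first map is injective by Mayer--Vietoris, since the components meet in
real dimension at most $2n-4$. The second is injective since $n\geq3$. The
image is pure of weight $3$, so it injects into $\bigoplus H^3(E_i)$.
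\end{proof}

We also need the usual negativity of $E$, in the following form.

\begin{lemma}\label{lem:neg}
Let $D=\sum c_iE_i$ with $c_i\in\R$.
\begin{enumerate}
\item Let $\omega\in H^2(\tilde X;\R)$ be represented on each $E_i$ by a
semipositive $(1,1)$-form. If $D^2\cdot\omega^{n-2}=0$, then $c_i=0$
whenever $A\cdot E_i\cdot\omega^{n-2}\neq0$. In particular,
$D^2\cdot(-A)^{n-2}=0$ implies $D=0$.
\item If $D\neq0$ and $D\cdot E_i\cdot(-A)^{n-2}\leq0$ for all $i$, then all
$c_i$ are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_i=c_i/h_i$, $G_{ij}=E_i\cdot E_j\cdot\omega^{n-2}$ and
$p_i=A\cdot E_i\cdot\omega^{n-2}$. Then $p_i\leq0$, and $G_{ij}\geq0$ for
$i\neq j$. The first claim follows from
\[
D^2\cdot\omega^{n-2}=\sum_i h_ip_ix_i^2-\sum_{i<j}h_ih_jG_{ij}(x_i-x_j)^2 .
\]
For the second take $\omega=-A$, so that all $p_i<0$, and note that
\[
D\cdot E_i\cdot\omega^{n-2}=p_ix_i+\sum_{j\neq i}h_jG_{ij}(x_j-x_i).
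\]
Suppose that $x_i$ is minimal and $x_i\leq0$. Then all terms on the right
are nonnegative, hence zero. So $x_i=0$, and $x_j=0$ for all $E_j$ meeting
$E_i$. Since $E$ is connected, this gives $D=0$.
\end{proof}

For an isolated hypersurface singularity $f$ in $k+1$ variables, let
$\Lambda(f)$ be the reduced middle homology of the Milnor fibre. It carries
the Seifert form $\theta_f$ and the intersection form
$\lambda_f=\pm(\theta_f+(-1)^k\theta_f^T)$. Up to sign, $\det\lambda_f$ is
the value at $1$ of the characteristic polynomial of the monodromy. For a
sum of functions in separate variables, the lattice, the monodromy and, up
to sign, the Seifert form are the tensor products of those of the summands
(see \cite{AGV}, \cite{Sak}). These signs depend only on the numbers of
variables. In particular, adding squares does not change the group
$\Lambda(f)$.

For odd $k$ we also have the quadratic form $q_f(x)=\theta_f(x,x)\bmod2$.
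Writing $f^+$ for $f$ plus one more square, we get
\begin{equation}\label{eq:q}
\lambda_{f^+}\equiv\lambda_f,\qquad
q_f(x)\equiv\tfrac12\lambda_{f^+}(x,x)\pmod 2 .
\end{equation}
Isometries will always be required to preserve $q_f$ when $k$ is odd.
For $k\geq3$ the Milnor fibre is a handlebody, which is determined by the
isometry class of $\Lambda(f)$. Orthogonal sums correspond to boundary
connected sums (\cite{Mil}, \cite{Wal}, \cite{Dur1}).

\section{Assembling several singularities into one}

An irreducible curve germ in a singularity meets the link in a circle. We
call this circle the \emph{knot} of the curve.

\begin{lemma}\label{lem:knot}
If $(X,x)$ contains a curve whose knot has finite order in $\pi_1(L(X))$,
then it contains a curve whose knot is null-homotopic.
\end{lemma}

\begin{proof}
Let the order be $k>1$. Lift the normalization of the curve to an arc
$\gamma$ in the resolution. Choose coordinates at $\gamma(0)$ with
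$E=\{x_1\cdots x_l=0\}$, and a parameter with $x_1(\gamma(t))=t^p$. For a
large prime $M$ set
\[
\gamma'(t)=\gamma(t^k)+(0,t^M,0,\dots,0).
\]
On a small circle, the linear homotopy from $\gamma(t^k)$ to $\gamma'(t)$
avoids $E$. Hence the loop defined by $\gamma'$ is null-homotopic. The first
coordinate of $\gamma'$ is $t^{kp}$ and the second contains the monomial
$t^M$. So $\gamma'$ is injective near $0$, and this loop is the knot of its
image.
\end{proof}

As in \cite{KK}, we obtain a new singularity by first building a
neighbourhood of its exceptional set.

\begin{construction}[singularities on a rational curve]\label{cst:curve}
Let $(Y_i,y_i)$, $i=1,\dots,m$, be normal isolated singularities of dimension
$n$. In each choose an irreducible curve germ with normalization $\gamma_i$.
After rescaling, $\gamma_i$ is injective on $\{|t|<3\}$ and is an immersion
into the smooth locus for $t\neq0$.

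A Stein submanifold has a holomorphic tubular neighbourhood \cite{DG}, and
vector bundles on an annulus are trivial. So $Y_i$ contains a chart
\[
\{1<|t|<2\}\times\{w\in\C^{n-1}:|w|<\eta\}
\]
in which $\gamma_i(t)=(t,0)$. Let $U_i$ be the union of this chart with a
thin neighbourhood of $\gamma_i(\{|t|\leq1\})$.

Now take the bundle $\OO(-a_1)\oplus\dots\oplus\OO(-a_{n-1})$ over $\PP^1$,
with its standard trivialization over $\C=\PP^1\setminus\{\infty\}$. Choose
$m$ disjoint closed discs of radius $2$ in $\C$ and a hermitian metric which
is standard over them. From the open tube of radius $\eta$ around the zero
section, remove the parts over the concentric closed discs of radius $1$.
Then glue in the $U_i$ along their charts.

The result is a normal complex space $Y$. It is Hausdorff, because the two
pieces extend beyond the chart at opposite ends. It contains a compact curve
$C$ with bijective normalization $\PP^1\to C$. Both $Y$ and $C$ are smooth
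outside the points $y_i\in C$, and $(Y,y_i)=(Y_i,y_i)$.
\end{construction}

\begin{proposition}\label{prp:contract}
After adding the same sufficiently large integer $b$ to all $a_j$, the curve
$C$ can be contracted. That is, there is a proper map $\pi:Y\to X$ onto a
normal space which sends $C$ to a point $x$ and is an isomorphism elsewhere.
\end{proposition}

\begin{proof}
Let $\II$ be the ideal sheaf of $C$. By Grauert's criterion
\cite[\S3, Satz 8]{Gra}, it suffices that the linear space associated with
$\II/\II^2$ is weakly negative, which means that its zero section has a
strongly pseudoconvex neighbourhood.

Adding $b$ to all $a_j$ only changes the transition function at $\infty$. It
replaces $\II/\II^2$ by $\II/\II^2\otimes\OO_C(b\cdot\infty)$. As
$\OO_C(\infty)$ is ample, the latter sheaf is a quotient of a direct sum of
copies of $\OO_C(\infty)$ for large $b$. Its linear space is then a closed
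subspace of a negative vector bundle, and so it is weakly negative.
\end{proof}

\begin{example}\label{ex:det}
Consider an isolated threefold singularity in $\C^5$ given by the maximal
minors of a $3\times2$ matrix with rows $(f_j,x_j)$, where $f_j(0)=0$ and
$x_1,x_2,x_3$ are coordinates. Its Tjurina transform is
\[
Y=\{s_1f_j+s_2x_j=0,\ j=1,2,3\}\subset\C^5\times\PP^1 .
\]
By \cite[Section 3]{FZ}, it has finitely many singular points. They are
complete intersections and lie on the exceptional curve
$C=\{0\}\times\PP^1$.
\end{example}

The second construction stays within the class of hypersurfaces. It is a
weighted variant of superisolated singularities \cite{Lue} and of Yomdin
series \cite{Sie}. We add a cusp $w^2+z^3$ in two new variables. Its
monodromy $\nu$ satisfies $\nu^2-\nu+1=0$, so $1-\nu$ is invertible over
$\Z$. This property underlies Brieskorn's spheres, and it is also used to
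suppress homology in \cite{CKSW}.

\begin{construction}[singularities on a projective hypersurface]
\label{cst:hyp}
Let $g_1,\dots,g_m$ be isolated singularities in $n-2$ variables, and choose
distinct points $v_i\in\C^{n-2}$. Let $d\equiv1\pmod6$ be large. By finite
determinacy and Bertini's theorem there is a form
$\Phi(s,u_1,\dots,u_{n-2})$ of degree $d$ with the following properties.
\begin{itemize}
\item The form $\Phi(0,u)$ has an isolated singularity.
\item The critical points of $\varphi(v)=\Phi(1,v)$ with value $0$ are
exactly the $v_i$.
\item At $v_i$ the function $\varphi$ is right equivalent to $g_i$.
\end{itemize}
With $\ell=(2d+1)/3$ we define polynomials in $n+1$ variables by
\[
F=\Phi(s,u)+w^2+z^3+zs^{\ell},\qquad F_\delta=F-\delta s^d .
\]
\end{construction}

\begin{lemma}\label{lem:split}
For small $\delta\neq0$, both $F$ and $F_\delta$ have an isolated singularity
at the origin. The lattice $\Lambda(F_\delta)$ is unimodular and depends only
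on $n$ and $d$. There is an exact sequence
\[
0\to\Lambda(F_\delta)\to\Lambda(F)\to\bigoplus_i\Lambda(g_i)\to0
\]
in which the first map is isometric.
\end{lemma}

\begin{proof}
The germ $F_\delta$ is semi-quasihomogeneous with principal part
$\Phi-\delta s^d+w^2+z^3$. So it has the lattice of the Brieskorn polynomial
with exponents $(d,\dots,d,2,3)$. The order of each monodromy eigenvalue is
divisible by $6$ and hence is not a prime power. Thus the lattice is
unimodular.

We now slice $\{F_\delta=0\}$ by the function $s$. Each slice $M_s\subset\C^n$
is a deformation of the quasihomogeneous isolated singularity
$\Phi(0,u)+w^2+z^3$ by terms of lower weight. So the family of slices is
trivial at infinity. For $s\neq0$ the substitution $u=sv$ gives
\begin{equation}\label{eq:slice}
M_s=\{\varphi(v)+\kappa_s(z,w)=\delta\},\qquad
\kappa_s=s^{-d}(w^2+z^3+zs^\ell).
\end{equation}
The function $\kappa_s$ has two nondegenerate critical points. Since
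$3\ell=2d+1$, their values are $\pm\sigma\sqrt s$ for a constant
$\sigma\neq0$.

Choose $\rho>0$ so small that $|\sigma|\sqrt\rho$ is less than the modulus of
every nonzero critical value of $\varphi$. For $\delta=0$ the slices over
$0<|s|\leq\rho$ are then smooth, so $F$ has an isolated singularity. For
small $\delta\neq0$ exactly one of these slices is singular, the one over
$s_0=\delta^2/\sigma^2$. Its singular points lie over the $v_i$ and have type
$g_i$ plus two squares. The total space is smooth there, because the
critical value moves with nonzero speed.

For $\tau\neq0$ small compared with $\delta$, the manifold
$P=\{F_\delta=\tau,\ |s|\leq\rho\}$ is a Milnor fibre of $F$, up to a collar
at infinity. Its part $P_0$ over a disc $|s|\leq\rho_0\ll|s_0|$ is a Milnor
fibre of $F_\delta$. Over the remaining annulus we may set $\tau=0$. Hence
$H_n(P,P_0)=\bigoplus\Lambda(g_i)$ is spanned by the thimbles of the singular
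points over $s_0$. As $P_0$ is $(n-1)$-connected, the sequence of the pair
$(P,P_0)$ gives the claim.
\end{proof}

\section{Connected sums}

We begin with the obstruction. Let $T$ be an abelian variety of dimension
$n-1$ with a negative line bundle. Contracting the zero section gives a cone
over $T$. Its link $H$ is the unit circle bundle, whose Euler class
$e\in\bigwedge^2H^1(T)$ is nondegenerate.

\begin{theorem}\label{thm:no}
Let $N$ be a manifold of dimension $2n-1$ whose fundamental group has a
proper subgroup of finite index. Then $H\cs N$ is not homotopy equivalent to
a link. In particular, neither $H\cs H$ nor any manifold $H\cs H\cs N'$ is a
link.
\end{theorem}

\begin{proof}
A connected covering of $N$ of degree $k\geq2$ induces a covering of
$H\cs N$ with $k$ summands $H$. It therefore suffices to exclude a link
$L\simeq H\cs H\cs N'$. With the notation of Section 2, write
\[
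H^1(\tilde X;\R)=H^1(L;\R)=V\oplus W .
\]
Here $V=H^1(T;\R)$ comes from the first summand and $W$ from the other two.
Thus $V\cup W=0$ in $H^2(L)$.

\emph{Step 1: the Euler class as a divisor.}
Collapsing the other summands gives a map $L\to H$ of degree $\pm1$. Its
composition with $H\to T$ extends to $\tilde X$, because
$H^1(\tilde X;\Z)=H^1(L;\Z)$. The fibres of the disc bundle $\Delta\to T$ are
contractible, so we obtain a map of pairs $(\tilde X,L)\to(\Delta,H)$ of
degree $\pm1$.

Let $Z=\sum a_iE_i$ be the pull-back of the Thom class. Its image in
$H^2(\tilde X)$ is $e$. If $\mathrm{vol}\in\bigwedge^{2n-2}V$ is the
orientation class of $T$, then
\[
\sum_i a_i\,\langle\mathrm{vol},[E_i]\rangle=\pm1 .
\]
So there is a component $E_1$ with $a_1\neq0$ and
$\langle\mathrm{vol},[E_1]\rangle\neq0$. Every nonzero element of
$\bigwedge V$ divides $\mathrm{vol}$. Hence $\bigwedge V\to H^*(E_1)$ is
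injective. The same argument for the second summand gives a component $E_2$
with $W|_{E_2}\neq0$.

\emph{Step 2: triple products.}
Let $x\in V$ and $y\in W$. The class $x\cup y\in H^2(\tilde X)$ vanishes on
$L$, so it is the class of a real combination $D_{xy}$ of the $E_i$. In
particular it has type $(1,1)$ on each $E_j$. Write
$x|_{E_j}=\xi+\bar\xi$ and $y|_{E_j}=\eta+\bar\eta$ with holomorphic
$1$-forms $\xi,\eta$. Then $\xi\wedge\eta=0$.

If $\eta\neq0$, the forms representing all classes from $V$ therefore lie in
the span of $\eta$ and $\bar\eta$ at a general point of $E_j$. Any three such
forms have product zero. This has two consequences. First,
\begin{equation}\label{eq:triple}
(x\cup x'\cup y)|_{E_j}=0\qquad\text{for all }x,x'\in V,\ y\in W
\text{ and all }j .
\end{equation}
Second, $W|_{E_1}=0$, because $\bigwedge^3V\neq0$ injects into $H^3(E_1)$.

\emph{Step 3: $V\cup W=0$ on $\tilde X$.}
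By \eqref{eq:triple} and Lemma \ref{lem:support}, the divisor $D_{xy}$ is
supported on components to which $V$ restricts trivially. On such components
its class $x\cup y$ vanishes. Hence $D_{xy}^2\cdot(-A)^{n-2}=0$, and
$D_{xy}=0$ by Lemma \ref{lem:neg}.

\emph{Step 4: a Hodge structure on $V$.}
The subspace $W$ is the kernel of $H^1(\tilde X)\to H^1(E_1)$. So it is a
mixed Hodge substructure, and $V\cong H^1(\tilde X)/W$ acquires a pure Hodge
structure of weight $1$.

Let $V_j$ and $W_j$ be the images of $V$ and $W$ in $H^1(E_j)$. Then $W_j$
and $V_j+W_j$ are Hodge substructures. By Step 3, the space $V_j$ is
orthogonal to $W_j$ for the polarization given by $-A$. It is thus the
orthogonal complement of $W_j$ in $V_j+W_j$. Consequently
$V\to H^1(E_j)$ is a morphism of Hodge structures for every $j$.

In particular, positive $(1,1)$-elements of $\bigwedge^2V$ are represented by
semipositive forms on all $E_j$. Moreover $e$ has type $(1,1)$, since it
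becomes a divisor class under the injection $\bigwedge^2V\to H^2(E_1)$.

\emph{Step 5: $e$ is definite.}
In a suitable basis of $V^{1,0}$ we have
$e=i\sum\epsilon_k\,\xi_k\wedge\bar\xi_k$ with $\epsilon_k=\pm1$. Suppose
that both signs occur. Choose $t_k>0$ with $\sum\epsilon_k/t_k=0$ and put
$\omega=i\sum t_k\,\xi_k\wedge\bar\xi_k$. Then $e\wedge\omega^{n-2}=0$, and so
\[
Z^2\cdot\omega^{n-2}=\sum_j a_j\,\langle e\wedge\omega^{n-2},[E_j]\rangle=0 .
\]
On $E_1$ the form $\omega$ is semipositive with nonzero top power, whence
$A\cdot E_1\cdot\omega^{n-2}<0$. Lemma \ref{lem:neg} gives $a_1=0$, contrary
to the choice of $E_1$.

\emph{Step 6: conclusion.}
By Steps 4 and 5, the second part of Lemma \ref{lem:neg} applies to $Z$ or to
$-Z$. Thus all $a_i$ are nonzero. For $y\in W$, the class $Z\cup y=e\cup y$
vanishes on all components by \eqref{eq:triple}. Lemma \ref{lem:support} now
gives $y|_{E_2}=0$ for all $y\in W$. This contradicts the choice of $E_2$.
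\end{proof}

We turn to the positive results. Since $\pi_1(SO(2n-2))=\Z/2$, there are two
linear $S^{2n-3}$-bundles over $S^2$.

\begin{proposition}\label{prp:link}
Let $\pi:Y\to X$ be the contraction of a compact curve $C$ in a normal space
of dimension $n$, where the normalization $\PP^1\to C$ is bijective. Assume
that $Y$ and $C$ are smooth outside $y_1,\dots,y_m\in C$, and that the knot
$K_i$ of $C$ at $y_i$ is null-homotopic in $L_i=L(Y,y_i)$. Then
\[
L(X)\cong L_1\cs\cdots\cs L_m\cs B
\]
for a linear $S^{2n-3}$-bundle $B$ over $S^2$.
\end{proposition}

\begin{proof}
Cover $C$ by finitely many charts. On each of them take the sum of the
squared moduli of generators of the ideal of $C$. Add these functions with
semialgebraic cut-off functions of class $C^3$, using only one chart, with
cut-off equal to $1$, near each $y_i$. The resulting function $r$ has
positive definite normal Hessian along $C\setminus\{y_1,\dots,y_m\}$. By
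Lemma \ref{lem:rug}, applied to $r$ and to the squared distance from $x$ on
$X$, we have $L(X)\cong\{r=\delta\}$ for small $\delta>0$.

Fix small Milnor balls $B_i$ for the pairs $(Y,C)$ at the $y_i$, and take
$\delta$ small compared with their radii. The part $S$ of $C$ outside the
balls is a sphere with $m$ holes. The part of $\{r=\delta\}$ outside the
balls is the normal sphere bundle of $S$. The set
$N_i=L_i\cap\{r<\delta\}$ is a tubular neighbourhood of $K_i$ in
$L_i=\partial B_i$.

On $B_i\setminus C$ the curve selection lemma provides a vector field along
which both $r$ and the distance from $y_i$ increase. As in
\cite[\S5]{Mil}, its flow maps $\{r=\delta\}\cap B_i$ diffeomorphically onto
$L_i\setminus N_i$ and fixes the common boundary.

The circle $K_i$ is null-homotopic in a manifold of dimension at least $5$,
so it is unknotted inside a ball. Therefore
\[
L_i\setminus N_i\cong L_i\cs(D^2\times S^{2n-3}),
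\]
by a diffeomorphism which is linear on the normal spheres of $K_i$. The $m$
copies of $D^2\times S^{2n-3}$ close up the sphere bundle over $S$ to a
linear bundle $B$ over $S^2$.
\end{proof}

\begin{theorem}\label{thm:yes}
Let $L_1,\dots,L_m$ be the links of normal isolated singularities of
dimension $n\geq3$. Assume that each singularity contains a curve whose knot
has finite order, as is the case if all $\pi_1(L_i)$ are finite. Then
$L_1\cs\cdots\cs L_m\cs B$ is a link for both linear $S^{2n-3}$-bundles $B$
over $S^2$.
\end{theorem}

\begin{proof}
Choose curves with null-homotopic knots by Lemma \ref{lem:knot}. Apply
Construction \ref{cst:curve} twice, with $(a_j)=(b,\dots,b)$ and with
$(a_j)=(b+1,b,\dots,b)$. For large $b$, Propositions \ref{prp:contract} and
\ref{prp:link} apply to both spaces. The two spaces differ only in the
transition function at $\infty$, and there by a generator of
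$\pi_1(U(n-1))$. This generator maps to the nontrivial element of
$\pi_1(SO(2n-2))$, so both bundles occur.
\end{proof}

For hypersurfaces it remains to determine the form on the orthogonal
complement of $\Lambda(F_\delta)$. We compute it from thimbles in the slices,
in the manner of \cite{Lam} and \cite{Gab}.

\begin{proposition}\label{prp:lattice}
In Construction \ref{cst:hyp}, let $f_i$ be $g_i$ plus three squares. Then
there is an isometry
\[
\Lambda(F)\cong\Lambda(F_\delta)\perp
\epsilon\bigl(\Lambda(f_1)\perp\dots\perp\Lambda(f_m)\bigr),
\]
where the sign $\epsilon$ of the intersection form depends only on $n$
and $d$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:split}, each $x\in\bigoplus\Lambda(g_i)$ has a unique lift
$\hat x\in\Lambda(F)$ orthogonal to $\Lambda(F_\delta)$. We first represent
$\hat x$ by a cycle.

Choose $\delta$ so that the ray $\R_{>0}\delta$ contains no critical value of
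$\varphi$. Let $\Lambda(\varphi)$ be the middle homology of a fibre of
$\varphi$ over this ray, which is the Milnor lattice of $\Phi(0,u)$. It
contains $\bigoplus\Lambda(g_i)$. As the $v_i$ have the same critical value,
its Seifert form restricts to $\theta=\bigoplus\theta_{g_i}$. Take a base
point $s_1$ on the open segment from $0$ to $s_0$. By \eqref{eq:slice},
\[
H_{n-1}(M_{s_1})=\Lambda(\varphi)\otimes\Lambda(w^2+z^3).
\]
The thimble of $x$ over the segment from $s_0$ to $s_1$ has boundary
$x\otimes a$, where $a$ is a vanishing cycle of $\kappa_{s_1}$.

On the circle $|s|=|s_1|$ we have $|\sigma\sqrt s|<|\delta|$. So the
coefficient of $zs^\ell$ can be deformed to zero without creating singular
slices over this circle. Afterwards the monodromy is
$(v,z,w)\mapsto(v,e^{2\pi id/3}z,e^{\pi id}w)$. Since $d\equiv1\pmod6$, it
acts as $1\otimes\nu$.

Put $b=(1-\nu)^{-1}a$. Transporting $x\otimes b$ around the circle sweeps out
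a tube whose boundary cancels that of the thimble. Together they form a
cycle which lifts $x$ and misses $P_0$. This cycle represents $\hat x$.

To intersect $\hat x$ with $\hat x'$, build the latter over a slightly
smaller circle and a slightly displaced path. The cycles then meet over two
points of the $s$-plane. Over $s_0$ the two thimbles contribute the Seifert
pairing of $x$ and $x'$. Where the path crosses the larger circle, we get the
intersection number of $x\otimes b$ and $x'\otimes a$ in the slice. The
signs and the order of the arguments are fixed by the orientations. By the
tensor product formula for Seifert forms,
\begin{equation}\label{eq:ab}
\lambda_F(\hat x,\hat x')=\alpha\,\theta(x,x')+\beta\,\theta(x',x).
\end{equation}
The integers $\alpha,\beta$ are determined by $n$ and the family $\kappa_s$.
They do not depend on $\Phi$ or on the $g_i$.

We may therefore find them from the single example $\Phi=g=\sum u_j^d$, with
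$m=1$ and $v_1=0$. Here $\theta$ is triangular in a distinguished basis, with
some off-diagonal entry $\pm1$. So $\theta$ and $\theta^T$ are linearly
independent, and the symmetry of $\lambda_F$ forces $\beta=(-1)^n\alpha$.
Thus \eqref{eq:ab} always equals $\epsilon\bigoplus\lambda_{f_i}$ for a fixed
integer $\epsilon$.

The characteristic polynomial of $w^2+z^3+zs^\ell$ is
$(t^{2d+1}+1)/(t^2-t+1)$, and the monodromy eigenvalues $\zeta$ of $g$
satisfy $\zeta^d=1$. In the example we therefore have
\[
|\det\lambda_F|=\prod_\zeta\frac{|1+\zeta|}{|\zeta^2-\zeta+1|}
=\prod_\zeta|1+\zeta|=|\det\lambda_{f_1}|\neq0 .
\]
The product of the denominators is $1$: it is a resultant of cyclotomic
polynomials, and $d$ is prime to $6$. Hence $\epsilon=\pm1$.

Finally let $n$ be odd. Repeat the computation leading to \eqref{eq:ab} for
$F^+$, absorbing the new square into $\kappa_s$. This replaces $\nu$ by
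$-\nu$, and $1+\nu$ has determinant $3$. Moreover
$\det\lambda_{F_\delta^+}$ is odd by \eqref{eq:q}. So over $\Z_{(2)}$ we
again get orthogonal lifts $\hat x^+$, and the form on them is
$\epsilon^+\bigoplus\lambda_{f_i^+}$ for a fixed $\epsilon^+\in\Z_{(2)}$.

Orthogonal lifts are unique modulo $2$ as well, so
$\hat x^+\equiv\hat x\pmod2$ by \eqref{eq:q}. In the example above
$\lambda_{f_1}$ is nonzero modulo $2$, which shows that $\epsilon^+$ is odd.
A last application of \eqref{eq:q} gives
$q_F(\hat x)=(\bigoplus q_{f_i})(x)$.
\end{proof}

\begin{theorem}\label{thm:hyp}
Let $f_1,\dots,f_m$ be isolated hypersurface singularities in $\C^{n+1}$,
$n\geq3$, of corank at most $n-2$. Then $L(f_1)\cs\cdots\cs L(f_m)$ is
diffeomorphic to the link of an isolated hypersurface singularity in
$\C^{n+1}$.
\end{theorem}

\begin{proof}
By the splitting lemma, each $f_i$ is a function $g_i$ of $n-2$ variables
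plus three squares. The homotopy spheres bounding parallelizable
$2n$-manifolds form a finite cyclic group $bP_{2n}$ \cite{KM}. A generator
$\Sigma$ is the link of $E_8$ for even $n$ and of $A_2$ for odd $n$
\cite{Bri}. In both cases the corank is at most $n-2$.

Choose $d$ large enough for the list consisting of the $g_i$ and any number
$j<|bP_{2n}|$ of copies of this singularity. The link $\Sigma_0$ of
$F_\delta$ lies in $bP_{2n}$ and does not depend on $j$. By Proposition
\ref{prp:lattice},
\[
L(F)\cong\Sigma_0\cs
\epsilon\bigl(L(f_1)\cs\cdots\cs L(f_m)\cs j\Sigma\bigr),
\]
where $\epsilon$ acts on the orientation. Now choose $j$ with
$\Sigma_0+\epsilon j\Sigma=0$ in $bP_{2n}$.
\end{proof}

\section{Some explicit connected sums}

The following table applies the three theorems in an arbitrary dimension
$n\geq3$. In it, $N$ is any manifold of dimension $2n-1$, the groups
$G_i\subset U(n)$ are finite and act freely on the sphere, and $H'$ is the
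link of a cone over an abelian variety blown up in a point.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
manifold & link? & Theorem\\
\hline
$H\cs H\cs N$ & no & \ref{thm:no}\\
$H\cs\R\PP^{2n-1}\cs N$ & no & \ref{thm:no}\\
$H\cs(S^1\times S^{2n-2})\cs N$ & no & \ref{thm:no}\\
\hline
$H'\cs H'\cs B$ & yes & \ref{thm:yes}\\
$S^{2n-1}/G_1\cs\cdots\cs S^{2n-1}/G_m\cs B$ & yes & \ref{thm:yes}\\
\hline
$L(A_{k_1})\cs\cdots\cs L(A_{k_m})$ & yes, of a hypersurface & \ref{thm:hyp}\\
\hline
\end{tabular}
\end{center}

\begin{remark}[observations on the table]\leavevmode
\begin{enumerate}
\item The links $H$ and $H'$ have the same first Betti number, but they
behave differently. The blown-up variety contains a smooth rational curve,
over which the circle bundle $H'$ is a lens space. So the fibre of $H'$ has
finite order, and this fibre is the knot of a ruling of the cone. The first
line of the table shows that the hypothesis on knots cannot be removed from
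Theorem \ref{thm:yes}.

\item Suppose that the singularities in Construction \ref{cst:curve} are
rational and the chosen curves are smooth. Then $X$ is rational as well.
Indeed, $C\cong\PP^1$ and all $\II^k/\II^{k+1}$ are globally generated for
large $b$. So their $H^1$ vanishes, and $R^j\pi_*\OO_Y=0$ for $j>0$ by the
theorem on formal functions.

\item Proposition \ref{prp:link} also applies to Example \ref{ex:det}, because
links of isolated complete intersection threefolds are simply connected
\cite{Ham}. The link of such a determinantal singularity is therefore the
connected sum of an $S^3$-bundle over $S^2$ with the links of the singular
points of its Tjurina transform.
\end{enumerate}
\end{remark}

Two finer questions are not decided here. The first is for which links the
summand $B$ in Theorem \ref{thm:yes} can be omitted, the simplest test case
being $\R\PP^{2n-1}\cs\R\PP^{2n-1}$. The second is whether Theorem
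\ref{thm:hyp} holds in all dimensions without the bound on the corank.

\end{document}
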